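\documentclass[a4paper,oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\DeclareMathOperator{\osc}{osc}

\title{On the large-time behavior of the plane shearing of a heat-conducting thermoviscoplastic material}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional model of shear band formation, with inertia, thermal softening, strain hardening and heat conduction, in an insulated slab sheared at constant speed. Without conduction, strong softening destabilizes the uniform shear. We prove that with any positive conductivity, and however strong the softening, monotone initial velocities of arbitrary size generate global classical solutions which return to the uniform shear at an explicit rate. For the power law without hardening we also prove that the strain rate can first become arbitrarily large. Thus shear bands in this model are metastable, as linearized analysis and computations had suggested.
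\end{abstract}
\noindent{\bf Keywords:} Shear bands; Thermal softening; Heat conduction; Large data; Metastability

\section{Introduction}

The plane shearing of a heat-conducting thermoviscoplastic slab is described, in dimensionless variables, by
\begin{gather}
v_t=\sigma_x,\label{e1}\\
\theta_t=\kappa\theta_{xx}+\sigma v_x,\label{e2}\\
\gamma_t=v_x.\label{e3}
\end{gather}
Here $x\in(0,1)$ runs across the slab, $t>0$, and $\kappa>0$ is the thermal diffusivity. The unknowns $v$, $\theta$, $\gamma$ are the velocity, the temperature and the plastic strain, and $\sigma$ is the shear stress. We prescribe
\begin{gather}
(v,\theta,\gamma)(x,0)=(v_0,\theta_0,\gamma_0)(x),\label{ic}\\
v(0,t)=0,\quad v(1,t)=1,\quad \theta_x(0,t)=\theta_x(1,t)=0.\label{bc}
\end{gather}
In terms of the strain rate $u\triangleq v_x$, the stress is
\begin{equation}
\sigma=\mu(\theta)\gamma^mu^n,\qquad 0<n\le1,\label{law}
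\end{equation}
and we consider the two usual softening laws, with $\alpha>0$:
\[
\text{(P)}\quad\mu(\theta)=\theta^{-\alpha};\qquad\qquad
\text{(E)}\quad\mu(\theta)=e^{-\alpha\theta},\quad m=0.
\]
We refer to \cite{MC,Wr} for the mechanical background. For metals, $m$ and $n$ are typically small and $\alpha$ may far exceed their sum.

Put
\[
s=s(t)\triangleq t+\int_0^1\gamma_0\,dx,\qquad
\varrho\triangleq\frac{1+m}{1+\alpha}\ \text{ for (P)},\qquad \varrho\triangleq0\ \text{ for (E)}.
\]
For $m>-1$ the system has the \emph{uniform shear} solution $v=x$, $\gamma=s$, $\theta=\theta_*$, $\sigma=\sigma_*\triangleq\mu(\theta_*)s^m$, where
\begin{equation}
\theta_*=\varrho^{-1/(1+\alpha)}s^{\varrho}\ \text{ for (P)},\qquad
\theta_*=\alpha^{-1}\log(\alpha s)\ \text{ for (E)}.\label{us}
\end{equation}
A shear band is a departure from this motion in which the strain rate concentrates in a thin layer.

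Most of the rigorous theory concerns the adiabatic case $\kappa=0$. Dafermos and Hsiao \cite{DH} proved that the uniform shear is asymptotically stable for a Newtonian fluid with weak softening. Tzavaras treated non-Newtonian laws \cite{T1} and strain-dependent laws without thermal effects \cite{T2}; see also the survey \cite{T3}. The Newtonian problem with strong softening was analyzed by Bertsch, Peletier and Verduyn Lunel \cite{BPV}. For (P), linearized and asymptotic analysis places the adiabatic stability threshold at $\alpha=m+n$ \cite{MC,KT}. Beyond it, localizing self-similar solutions were constructed by Lee, Katsaounis and Tzavaras \cite{LKT}.

For $\kappa>0$, Katsaounis, Olivier and Tzavaras \cite{KOT} studied the linearization of (E) around the uniform shear. They showed that perturbations eventually decay, although they may first grow for a long time. The computations in \cite{BKT,KOT} show a similar nonlinear scenario, in which a band forms and later dissolves. To our knowledge it has remained open whether large solutions of the nonlinear problem do return to the uniform shear. With strain hardening and $n<1$ we are not aware of a global existence theorem either. In the related problem of a viscous gas with temperature-dependent viscosity, the recent large-data results \cite{WZ} require a small viscosity exponent.

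Let $u_0=v_{0x}$ and $\sigma_0=\mu(\theta_0)\gamma_0^mu_0^n$. We assume that the data are compatible with \eqref{bc} and that
\begin{equation}\label{data}
\begin{gathered}
u_0,\theta_0,\gamma_0>0\ \text{ on }[0,1],\qquad \sigma_0,\theta_0\in C^{5/2}[0,1],\qquad\gamma_0\in C^{1/2}[0,1],\\
\sigma_{0x}=\theta_{0x}=0\ \text{ at }x=0,1.
\end{gathered}
\end{equation}
A \emph{classical solution} on $[0,T]$ is one with $u,\theta,\gamma>0$, $\sigma,\theta\in C^{5/2,5/4}$ and $\gamma,\gamma_t\in C^{1/2,1/4}$ on $[0,1]\times[0,T]$. The following local result is routine; its proof is recalled in Section 2.

\begin{proposition}\label{loc}
Let $m+n>0$ and assume \eqref{data}. Then \eqref{e1}--\eqref{law} has a unique classical solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, the following cannot both hold on $(0,1)\times(0,T^*)$: the functions $\sigma,\theta,\gamma$ lie between positive constants, and $\sigma_t,\sigma_{xx},\theta_t,\theta_{xx}\in L^2$.
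\end{proposition}

Our aim is to answer the question above with no restriction on $\alpha$, on $\kappa$, or on the size of the data. For (P) we assume that
\begin{equation}
\text{either}\quad -n<m\le0\qquad\text{or}\quad 0<m<1-n.\label{range}
\end{equation}
This includes the Newtonian fluid and the range relevant to metals. We write $\bar\theta(t)=\int_0^1\theta\,dx$.

\begin{theorem}\label{thP}
Assume {\rm(P)}, \eqref{data} and \eqref{range}, and let $\alpha,\kappa>0$ be arbitrary. Then the classical solution is global. There is a constant $C$, depending only on $\alpha,m,n,\kappa$ and the data, such that for all $x$ and $t$
\begin{gather}
C^{-1}\le u,\ \frac\gamma s,\ \frac{\theta}{\theta_*},\ \frac{\sigma}{\sigma_*}\le C,\label{two}\\
\Bigl\|\Bigl(u-1,\ \frac\gamma s-1,\ \frac{\theta}{\bar\theta}-1\Bigr)\Bigr\|_{L^\infty(0,1)}\le C(1+t)^{-\frac{m+n}{n}},\label{r1}\\
\Bigl\|\Bigl(\frac\theta{\theta_*}-1,\ \frac\sigma{\sigma_*}-1\Bigr)\Bigr\|_{L^\infty(0,1)}\le C(1+t)^{-\min\{1+m,\frac{m+n}n\}}.\label{r2}
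\end{gather}
\end{theorem}

\begin{theorem}\label{thE}
Assume {\rm(E)} and \eqref{data}, and let $\alpha,\kappa>0$ be arbitrary. Then the classical solution is global, and for some $C,\lambda>0$
\begin{gather}
\|(u-1,\ \theta-\theta_*)\|_{L^\infty(0,1)}\le C(1+t)^{-\lambda},\label{r3}\\
\|(v-x,\ \theta-\bar\theta)\|_{L^2(0,1)}\le C(1+t)^{-n\pi^2/\alpha}.\label{r4}
\end{gather}
\end{theorem}

So conduction removes $\alpha$ from the stability criterion, and also from the exponent in \eqref{r1}. The next theorem shows that bands do form before they dissolve, and that the remaining condition $m+n>0$ is needed.

\begin{theorem}\label{thB}
Assume {\rm(P)}.

{\rm(i)} Let $m=0$ and $\alpha>n$. Let $\vartheta\in C^3[0,1]$ be positive, with $\vartheta'(0)=\vartheta'(1)=0$, and suppose that $\vartheta$ attains its maximum only on a null set. Take $\theta_0=\Lambda\vartheta$ and $u_0=\vartheta^{\alpha/n}/\int_0^1\vartheta^{\alpha/n}dx$. For every $M$ there is $\varepsilon>0$ such that $\sup_{x,t}u>M$ whenever $\Lambda^{-1}\le\varepsilon$ and $\kappa\Lambda^{1+\alpha}\le\varepsilon$.

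{\rm(ii)} Let $-1<m\le-n$. If a global classical solution satisfies \eqref{two} and $\gamma/s\to1$ uniformly, then $\gamma_0\in H^1(0,1)$. Hence these conclusions fail for all data in \eqref{data} with $\gamma_0\notin H^1(0,1)$.
\end{theorem}

In (i), $\vartheta$ may be as close to $1$ as we wish. We do not treat the range $m>0$, $m+n\ge1$.

The problem has a parallel in the work of Cai, Peng and Peng \cite{CPP} on a gas expanding into vacuum, which builds on Nagasawa \cite{N}. There the growing specific volume is divided by the time, a logarithmic time is introduced, and the velocity of the expansion is subtracted, so that growth is converted into damping. Here the strain takes the place of the specific volume. With
\[
\tau=\log s,\qquad\Gamma=\frac\gamma s,\qquad w=v-\int_0^x\Gamma\,d\xi,
\]
equations \eqref{e1} and \eqref{e3} become
\[
\Gamma_\tau=w_x,\qquad w_\tau+w=\bigl(s^{1+m}\mu(\theta)\,\Gamma^m(\Gamma+w_x)^n\bigr)_x.
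\]
If $\theta$ is nearly constant in $x$, this is a damped viscoelastic bar whose equilibrium stress is proportional to $\Gamma^{m+n}$. It is increasing exactly when $m+n>0$. Solving the constitutive law for $\Gamma_\tau$ gives the damped linear equation
\begin{equation}
\bigl(\Gamma^{\frac{m+n}n}\bigr)_\tau+\frac{m+n}n\,\Gamma^{\frac{m+n}n}
=\frac{m+n}n\Bigl(\frac{\sigma}{s^m\mu(\theta)}\Bigr)^{1/n},\label{key}
\end{equation}
which plays the role of the explicit expression for the specific volume in \cite{CPP,KS}. The scaling of $\gamma$ and $t$ was also used in the asymptotic analysis of \cite{KT}.

By \eqref{key}, everything reduces to showing that $\sigma$ and $\theta$ become flat. We do this in three steps. First, as in \cite{KS,CPP}, the time integral of the stress is a primitive of the velocity. From this we deduce that the heat released in a time $\delta$ is $O(\delta^\nu)$ with $\nu>1/2$. For $m\le0$ we use instead the Fisher information of $\theta$, a quantity brought into one-dimensional thermoelasticity in \cite{BC}. Second, we differentiate
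\[
\frac12\int_0^1\sigma_x^2\,dx+\frac m{n+2}\int_0^1\frac{\sigma u^2}{\gamma}\,dx.
\]
For $0\le m<1$ all the mechanical terms are dissipative, and only a softening term involving $\theta_t$ is left. Third, the spatial mean of $\theta_t$ contributes to that term with a favorable sign. The rest is absorbed by Schur's test for the heat kernel, which applies because $\nu>1/2$.

\section{Proof of global existence}

An integral without limits is taken over $x\in(0,1)$. The norms of $L^2$, $L^1$ and $L^\infty(0,1)$ are written $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$. Under a time integral, $s$ is evaluated at the variable of integration. The positive constants $c,C$ may depend on $\alpha,m,n,\kappa$ and the data, but not on $t$, and $a\asymp b$ means $cb\le a\le Cb$. We set
\begin{gather*}
k=m+n,\qquad m_-=\max\{-m,0\},\qquad h(\theta)=-\mu'(\theta)/\mu(\theta),\\
f=\sigma u,\qquad\phi=\frac{u_t}u,\qquad\psi=\frac u\gamma,\qquad\chi=h(\theta)\theta_t,\\
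Q=\int f,\qquad B=\int f\psi,\qquad S=\max_x\sigma,\qquad\underline\theta=\min_x\theta.
\end{gather*}
Thus $h=\alpha/\theta$ for (P) and $h=\alpha$ for (E). The equations give
\begin{gather}
u_t=\sigma_{xx},\qquad\sigma_x|_{x=0,1}=0,\qquad\int u=1,\qquad\int\gamma=s,\qquad\bar\theta'=Q,\label{b1}\\
\sigma_t=\sigma(n\phi+m\psi-\chi),\qquad f_t=f\bigl((n+1)\phi+m\psi-\chi\bigr),\qquad\psi_t=\psi(\phi-\psi),\label{b2}\\
\int f\phi=\int\sigma\sigma_{xx}=-\|\sigma_x\|^2.\label{b3}
\end{gather}
Moreover $0\le v\le1$, and $\gamma$ and $\underline\theta$ are nondecreasing in $t$. For $k>0$ we have
\begin{equation}
\psi=\Bigl(\frac{\sigma}{\mu(\theta)\gamma^k}\Bigr)^{1/n},\qquad
\gamma^{k/n}=\gamma_0^{k/n}+\frac kn\int_0^t\Bigl(\frac\sigma{\mu(\theta)}\Bigr)^{1/n}dr,\label{rep}
\end{equation}
the second identity being the integrated form of \eqref{key}.

\begin{proof}[Proof of Proposition \ref{loc}]
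With $u=(\sigma/(\mu\gamma^m))^{1/n}$ and $v=\int_0^xu\,d\xi$, the problem is equivalent to
\begin{equation}
\theta_t-\kappa\theta_{xx}=\sigma u,\qquad
\sigma_t-\frac{n\sigma}u\sigma_{xx}=\sigma\bigl(m\psi-h(\theta)\theta_t\bigr),\qquad\gamma_t=u,\label{tri}
\end{equation}
with Neumann conditions for $\theta$ and $\sigma$. Freeze the undifferentiated occurrences of $(\sigma,\theta,\gamma)$ at a triple which has the given initial values and lies in the unit ball of $C^{1/2,1/4}$ around them. Then solve the three linear equations in the order written. The Schauder estimates \cite[Ch.~IV, Theorem 5.3]{LSU} bound the new $\sigma,\theta$ in $C^{5/2,5/4}$, and likewise their differences. If $Y$ vanishes at $t=0$ and $T\le1$, then $\|Y\|_{C^{1/2,1/4}}\le CT^{3/4}\|Y_t\|_{C^{1/2,1/4}}$. So the map is a contraction for a time depending only on the norms and lower bounds in \eqref{data}.

If the two stated properties hold, then $\sigma,\theta\in W^{2,1}_2\subset C^{1/2,1/4}$ up to $T^*$. By \eqref{rep}, $\gamma$ and $u$ belong to the same H\"older space. The Schauder estimates then bound $\theta$ and $\sigma$ in $C^{5/2,5/4}$, and the solution can be continued.
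\end{proof}

The Neumann heat kernel $G=1+2\sum_{j\ge1}e^{-\kappa\pi^2j^2t}\cos j\pi x\cos j\pi y$ is positive and satisfies
\[
|G-1|\le g(t)\triangleq Ct^{-1/2}e^{-\omega t},\qquad\omega=\kappa\pi^2/2.
\]
Write $(g*q)(t)=\int_0^tg(t-r)q(r)\,dr$. Since $f$ is $C^1$ in $t$, Duhamel's formula for \eqref{e2} may be differentiated in time. Hence
\begin{gather}
\|\theta-\bar\theta\|_\infty\le Ce^{-\omega t}+g*\|f-Q\|_1\le Ce^{-\omega t}+2g*Q,\label{h1}\\
\|\theta_t-Q\|_\infty\le Ce^{-\omega t}+g*\|f_t\|_1,\label{h2}\\
\|\theta_t(t)\|_\infty\le\|\theta_t(t_0)\|_\infty+C\int_{t_0}^t(t-r)^{-1/2}\|f_t\|_1\,dr\qquad(0\le t-t_0\le1).\label{h3}
\end{gather}

We start by comparing the impulse of the stress with the heat released. This lemma and the next hold for every real $m$.

\begin{lemma}\label{imp}
For $0\le t_1<t_2$ let $J(x)=\int_{t_1}^{t_2}\sigma(x,t)\,dt$. Then $|J_x|\le1$ and
\[
\min J\le\bar\theta(t_2)-\bar\theta(t_1)\le\max J.
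\]
\end{lemma}
\begin{proof}
By \eqref{e1}, $J_x=v(t_2)-v(t_1)\in[-1,1]$. Since $\frac12\frac d{dt}\|v\|^2=\sigma(1,t)-Q$,
\[
\int_{t_1}^{t_2}Q\,dt=J(1)-\frac12\int J_x\bigl(v(t_1)+v(t_2)\bigr)=\int J\,\frac{u(t_1)+u(t_2)}2.
\]
The last factor is a probability density.
\end{proof}

\begin{lemma}\label{fish}
With $I=\int h(\theta)\theta_x^2$,
\begin{equation}
\frac d{dt}\Bigl(Q+\frac\kappa2I\Bigr)+(n+1)\|\sigma_x\|^2+\frac14\int h(\theta)\theta_t^2\le mB.\label{L1}
\end{equation}
If $m\le0$, then
\begin{equation}
Q+I+\|\theta-\bar\theta\|_\infty\le C,\qquad
\int_0^t\bigl(\|\theta_x\|^2+s\|\sigma_x\|^2+|m|sB\bigr)dr\le C\bar\theta(t).\label{L1b}
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{b2} and \eqref{b3}, $Q'+(n+1)\|\sigma_x\|^2=mB-\int f\chi$. We substitute $f=\theta_t-\kappa\theta_{xx}$. For (E) this gives $\int f\chi=\int h\theta_t^2+\frac\kappa2I'$. For (P), differentiating $I=4\alpha\|(\sqrt\theta)_x\|^2$ gives
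\[
\int f\chi=\alpha\int\frac{\theta_t^2}\theta+\frac\kappa2I'-\frac{\alpha\kappa}2R,\qquad R\triangleq\int\frac{\theta_t\theta_x^2}{\theta^2}.
\]
We integrate by parts and use $\kappa\theta_{xx}\le\theta_t$:
\[
0\le\int\frac{\theta_x^4}{\theta^3}=\frac32\int\frac{\theta_x^2\theta_{xx}}{\theta^2}\le\frac3{2\kappa}R.
\]
Therefore $R^2\le\int\theta_t^2\theta^{-1}\int\theta_x^4\theta^{-3}\le\frac3{2\kappa}R\int\theta_t^2\theta^{-1}$. So $R\le\frac3{2\kappa}\int\theta_t^2\theta^{-1}$, and \eqref{L1} follows.

Let $m\le0$. The first bound in \eqref{L1b} follows from \eqref{L1} and \eqref{h1}. Consequently
\[
\frac12\frac d{dt}\|\theta-\bar\theta\|^2+\kappa\|\theta_x\|^2=\int f(\theta-\bar\theta)\le CQ,
\]
and so $\int_0^tI\,dr\le C\int_0^t\|\theta_x\|^2dr\le C\bar\theta(t)$. Multiplying \eqref{L1} by $s$ and integrating completes the proof.
\end{proof}

From now until Section 5 we assume either (E), or (P) with \eqref{range}. The next lemma prevents the heating from concentrating in time. Put
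\[
\nu=1,\quad H=1\quad\text{if }m\le0;\qquad
\nu=\frac1{1+k},\quad H=1+s^m\underline\theta^{-\alpha}\quad\text{if }m>0.
\]
In both cases $\nu>1/2$.

\begin{lemma}\label{mor}
Let $L=[t_1,t_1+\delta]$ with $\delta\le1$, and let $t\in L$. Then
\begin{equation}
\int_LQ\,dr\le CH(t_1)\delta^\nu,\qquad
\int_L|t-r|^{-1/2}Q(r)\,dr\le CH(t_1)\delta^{\nu-1/2}.\label{M}
\end{equation}
\end{lemma}
\begin{proof}
For $m\le0$ the first bound follows from $Q\le C$. Let $m>0$. On any subinterval of $(0,1)$ of length $\ell$, the mean of $\gamma^mu^n$ is at most $(s/\ell)^m\ell^{-n}$, by H\"older's inequality, \eqref{b1} and $k<1$. Choose the subinterval to contain a maximum point of $J=\int_L\sigma\,dt$. Since $|J_x|\le1$,
\[
\max J\le\ell+C\ell^{-k}H(t_1)\delta.
\]
Take $\ell=\delta^\nu$ and use Lemma \ref{imp}. The second bound follows by applying the first on the sets where $2^{-j-1}\delta<|t-r|\le2^{-j}\delta$ and summing over $j\ge0$.
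\end{proof}

We come to the main differential inequality. Let $A=\max\{m,0\}/(n+2)$ and
\[
F_0=\frac12\|\sigma_x\|^2+AB,\qquad D_0=\int f(\phi^2+m^2\psi^2).
\]

\begin{lemma}\label{acc}
For any function $\bar\chi(t)\ge0$,
\begin{equation}
F_0'+cD_0\le C\int f(\chi-\bar\chi)^2+Cm_-\int f\psi^2.\label{L2}
\end{equation}
Moreover,
\begin{equation}
F_0\le C(QD_0)^{1/2},\qquad\|f_t\|_1^2\le CQ\Bigl(D_0+\int f\chi^2\Bigr).\label{L2b}
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{b1} and \eqref{b2},
\begin{gather*}
\frac12\frac d{dt}\|\sigma_x\|^2=-\int\sigma_{xx}\sigma_t=-\int f\phi(n\phi+m\psi-\chi),\\
B'=\int f\psi\bigl((n+2)\phi+(m-1)\psi-\chi\bigr).
\end{gather*}
Since $A(n+2)-m=m_-$, we obtain
\[
F_0'+n\int f\phi^2+A(1-m)\int f\psi^2=m_-\int f\phi\psi+\int f\chi(\phi-A\psi).
\]
By \eqref{b3}, $\bar\chi\int f(\phi-A\psi)=-\bar\chi(\|\sigma_x\|^2+AB)\le0$. We may therefore replace $\chi$ by $\chi-\bar\chi$ in the last term. As $m<1$, Young's inequality gives \eqref{L2}. The bounds \eqref{L2b} follow from \eqref{b2}, \eqref{b3} and Cauchy's inequality.
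\end{proof}

\begin{lemma}\label{gn}
If $\mu(\theta)\gamma^m\le a$ on $[0,1]$ at some time, then at that time
\[
(S/a)^{2+1/n}\le C\bigl(1+a^{-2}\|\sigma_x\|^2\bigr).
\]
\end{lemma}
\begin{proof}
We have $\sigma\ge S/2$ on an interval of length $\ell=\min\{1,S^2/(4\|\sigma_x\|^2)\}$. Hence $1=\int u\ge\ell\,(S/2a)^{1/n}$, which is the assertion.
\end{proof}

\begin{lemma}\label{glob}
We have $T^*=\infty$.
\end{lemma}
\begin{proof}
Suppose that $T^*<\infty$. In this proof $C$ may depend on $T^*$. Then $H\le C$, and \eqref{M} and \eqref{h1} give $c\le\theta\le C$. Let $t_0=T^*-\delta$ with $\delta$ small. We write $C'$ for constants which also depend on $t_0$.

Put $Z=D_0+\int f\chi^2$. By \eqref{h3}, \eqref{L2b}, Cauchy's inequality and \eqref{M}, for $t_0\le t<T^*$,
\begin{equation}
\|\theta_t(t)\|_\infty^2\le C'+C\delta^{\nu-1/2}\int_{t_0}^t(t-r)^{-1/2}Z(r)\,dr.\label{g1}
\end{equation}
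Now $\int f\chi^2\le CQ\|\theta_t\|_\infty^2$. Integrating in time, and using Fubini's theorem and \eqref{M} once more, we find
\[
\int_{t_0}^t\!\int f\chi^2\,dr\le C'+C\delta^{2\nu-1}\int_{t_0}^tZ\,dr.
\]
Fix $\delta$ so small that this can be absorbed in \eqref{L2}, with $\bar\chi=0$. Then
\begin{equation}
F_0(t)+\int_{t_0}^tZ\,dr\le C'+Cm_-\int_{t_0}^t\|\psi\|_\infty B\,dr.\label{g2}
\end{equation}

If $m\ge0$, the right side is bounded. So is $S$, because $S\le\int\sigma+\|\sigma_x\|$ and $\int\sigma\le\mu(\underline\theta)s^m$. If $m<0$, let $N=\sup_{[t_0,t]}S$. By \eqref{rep} and \eqref{L1b}, the right side of \eqref{g2} is at most $C'(1+N^{1/n})$. Lemma \ref{gn} applies with $a=C$ and gives $N^{2+1/n}\le C'(1+N^{1/n})$. Thus in both cases
\[
\sup_{[t_0,T^*)}S+\int_{t_0}^{T^*}Z\,dr<\infty.
\]
By \eqref{rep}, $\gamma$, $\psi$ and $u$ are bounded. By \eqref{g1}, $\|\theta_t\|_\infty\in L^2(t_0,T^*)$. The minimum principle for the second equation in \eqref{tri} now yields
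\[
\sigma\ge\min_x\sigma(x,t_0)\,\exp\Bigl(-\int_{t_0}^{T^*}\|m\psi-\chi\|_\infty dr\Bigr)>0.
\]
So $f$ has a positive lower bound, and $\phi$ is square integrable in $(x,t)$. The same then holds for $\sigma_{xx}=u\phi$, $\sigma_t$, $\theta_t$ and $\theta_{xx}$. This contradicts Proposition \ref{loc}.
\end{proof}

\section{Stability of the solutions}

We first show that the temperature grows like that of the uniform shear. For (P) we shall often use the relation $m-\alpha\varrho=\varrho-1$.

\begin{lemma}\label{size}
For {\rm(P)} we have
\begin{equation}
\theta\asymp s^\varrho,\qquad\gamma\ge cs,\qquad H+g*Q+\|\theta-\bar\theta\|_\infty\le C(1+s^{\varrho-1}).\label{sP}
\end{equation}
For {\rm(E)} we have $e^{\alpha\theta}\asymp s$.
\end{lemma}
\begin{proof}
Consider (P), and let $T\ge1$. By \eqref{h1}, $\int_0^T\|\theta\|_\infty dt\le C_1T\bar\theta(T)$. Hence the set
\[
\mathcal G=\{t\in[0,T]:\|\theta(t)\|_\infty\le2C_1\bar\theta(T)\}
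\]
has measure at least $T/2$. If $m\le0$, then by \eqref{L1b} we can enlarge $C_1$ so that $\mathcal G=[0,T]$. Put $\hat\gamma(x,t)=\gamma_0(x)+\int_{\mathcal G\cap[0,t]}u\,dr$. In both cases $\gamma^m\ge\hat\gamma^m$. By H\"older's inequality in time,
\[
\int_{\mathcal G}\gamma^mu^{1+n}dt\ge T^{-n}\Bigl(\int_0^T\hat\gamma^{\frac m{1+n}}\hat\gamma_t\,dt\Bigr)^{1+n}
\ge T^{-n}\bigl(c\,\hat\gamma(x,T)^{1+k}-C\bigr).
\]
Since $\int\hat\gamma(x,T)\,dx\ge T/2$, Jensen's inequality gives, for large $T$,
\[
\bar\theta(T)\ge\int_{\mathcal G}Q\,dt\ge c\,\bar\theta(T)^{-\alpha}T^{1+m}.
\]
Also $\underline\theta(t+1)\ge c\bar\theta(t)$, because $G\ge c$ at time $1$. Therefore $\underline\theta\ge cs^\varrho$. The third bound in \eqref{sP} now follows from \eqref{M} and \eqref{h1}.

For $0<\delta<1$, H\"older's inequality gives
\begin{equation}
\int_{\delta t}^t\sigma\,dr\le\underline\theta(\delta t)^{-\alpha}t^{1-n}\Bigl(\int_{\delta t}^t\gamma^{m/n}\gamma_t\,dr\Bigr)^n\le C(\delta)s^{\varrho-k}\gamma(x,t)^k.\label{hol}
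\end{equation}
Take $\delta=1/2$ and a point where $\gamma(x,t)=s$. Lemma \ref{imp} shows that $\bar\theta(t)-\bar\theta(t/2)\le Cs^\varrho$. Summing dyadically gives $\bar\theta\le Cs^\varrho$, so $\theta\asymp s^\varrho$. Next fix $\delta$ so small that $\bar\theta(t)-\bar\theta(\delta t)\ge cs^\varrho$ for large $t$. By Lemma \ref{imp}, the left side of \eqref{hol} is at least $cs^\varrho-1$ for every $x$. Hence $\gamma\ge cs$.

For (E), \eqref{L1b} gives $e^{\alpha\theta}\asymp e^{\alpha\bar\theta}$. Thus $\bar\theta'=Q\ge ce^{-\alpha\bar\theta}\int u^{1+n}\ge ce^{-\alpha\bar\theta}$, and $e^{\alpha\bar\theta}\ge cs$. On the other hand, $Y=\int_0^t\!\int\sigma\,dr$ satisfies $|Y-\bar\theta|\le C$ by Lemma \ref{imp}. Also $Y'\le Ce^{-\alpha Y}$, because $\int u^n\le1$. So $e^{\alpha\bar\theta}\le Cs$.
\end{proof}

Let $\bar h=h(\bar\theta)$. It is nonincreasing, and $\bar h\asymp s^{-\varrho}$ in both cases. Define
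\[
\eta=\Bigl\|\frac{h(\theta)}{\bar h}-1\Bigr\|_\infty,\qquad
K(r)=\int_r^\infty g(t-r)\frac{s(t)^3}{s(r)^3}\,\bar h(t)Q(t)\,dt.
\]

\begin{lemma}\label{kato}
The functions $\eta$, $K$ and $\bar h\,(g*Q)$ are bounded, and $\eta$ and $K$ tend to zero at infinity. Moreover $\int_0^tsQ\,dr\le Cs^{1+\varrho}$.
\end{lemma}
\begin{proof}
Note that $s(t)/s(r)\le C(1+t-r)$ for $t\ge r$. For (P), \eqref{M} and \eqref{sP} bound all three functions by $C(s^{-\varrho}+s^{-1})$, and $\int_0^tsQ\,dr\le s\bar\theta$.

For (E) we have $\eta=0$ and $Q\le C$. Since $Q^2\le\|\theta_t\|^2$, \eqref{L1} shows that $Q\in L^2(0,\infty)$. As $(1+t)^3g\in L^{3/2}(0,\infty)$, we get $K(r)\le C\|Q\|_{L^3(r,\infty)}\to0$. Finally $\bar\theta(t)-\bar\theta(t/2)\le C$ by Lemma \ref{size}, and a dyadic sum gives $\int_0^tsQ\,dr\le Cs$.
\end{proof}

The following estimate is the heart of the proof.

\begin{lemma}\label{main}
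For all $t\ge0$,
\begin{equation}
\|\sigma_x\|\le Cs^{\varrho/2-1},\qquad S\le Cs^{\varrho-1}.\label{flat}
\end{equation}
\end{lemma}
\begin{proof}
Take $\bar\chi=\bar hQ$ in \eqref{L2}, and put $X=\int f(\chi-\bar\chi)^2$. By \eqref{b2},
\[
Q'+\bar hQ^2=\int f\bigl((n+1)\phi+m\psi-(\chi-\bar\chi)\bigr)\le CQ^{1/2}(D_0+X)^{1/2}.
\]
Multiplying by $2\bar hQ$ and using $\bar h'\le0$, we get $(\bar hQ^2)'+\bar h^2Q^3\le C(D_0+X)$. Hence, for a small fixed $\varepsilon>0$, the functions
\[
F=F_0+\varepsilon\bar hQ^2,\qquad D=D_0+\bar h^2Q^3
\]
satisfy
\begin{equation}
F'+cD\le CX+Cm_-\|\psi\|_\infty B,\qquad F\le C(QD)^{1/2}.\label{FD}
\end{equation}

To estimate $X$, write $\chi-\bar\chi=h(\theta)(\theta_t-Q)+(h(\theta)-\bar h)Q$. By \eqref{L2b}, $\|f_t\|_1^2\le CQ(D+X)$. So \eqref{h2} and Cauchy's inequality give
\[
X\le C\eta^2D+C\bar h^2Q\Bigl(e^{-2\omega t}+(g*Q)\bigl(g*(D+X)\bigr)\Bigr).
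\]
Multiply by $s^3$ and integrate. By Lemma \ref{kato} and Fubini's theorem,
\[
\int_0^ts^3X\,dr\le C+C\int_0^t(\eta^2+K)s^3(D+X)\,dr.
\]
Now $\eta^2+K\to0$, and $D$ and $X$ are bounded on finite intervals by Lemma \ref{glob}. Hence, for every $\varepsilon'>0$,
\begin{equation}
\int_0^ts^3X\,dr\le C(\varepsilon')+\varepsilon'\int_0^ts^3D\,dr.\label{X}
\end{equation}
We multiply \eqref{FD} by $s^3$, and use \eqref{X} together with $3s^2F\le\varepsilon's^3D+C(\varepsilon')sQ$. For small $\varepsilon'$ this yields
\begin{equation}
s^3F(t)\le Cs^{1+\varrho}+Cm_-\int_0^ts^3\|\psi\|_\infty B\,dr.\label{F}
\end{equation}

If $m\ge0$, we conclude that $F\le Cs^{\varrho-2}$. If $m<0$, let $N(t)=\sup_{[0,t]}s^{1-\varrho}S$. By \eqref{rep} and \eqref{sP}, $\|\psi\|_\infty\le CN^{1/n}/s$. Then \eqref{F} and \eqref{L1b} give $F\le Cs^{\varrho-2}(1+N^{1/n})$. By \eqref{sP}, Lemma \ref{gn} applies with $a=Cs^{\varrho-1}$, and it shows that $N^{2+1/n}\le C(1+N^{1/n})$. So $N\le C$, and again $F\le Cs^{\varrho-2}$.

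It follows that $\|\sigma_x\|\le Cs^{\varrho/2-1}$ and $Q\le Cs^{\varrho-1}$. Since $Q=\int\sigma u$ is an average of $\sigma$, we have $S\le Q+\|\sigma_x\|$, which proves \eqref{flat}.
\end{proof}

We can now use the damping in \eqref{key}. For (P) set
\[
E_\sigma=s^{1-\varrho}\|\sigma_x\|,\quad E_\theta=s^{-\varrho}\|\theta-\bar\theta\|_\infty,\quad E_\gamma=\|\Gamma-1\|_\infty,\quad E=E_\sigma+E_\theta+E_\gamma.
\]

\begin{lemma}\label{convP}
For {\rm(P)} the bounds \eqref{two} hold, $\|u-1\|_\infty\le CE$, and
\begin{equation}
E_\gamma(t)\le Cs^{-k/n}\Bigl(1+\int_0^ts^{k/n-1}(E_\sigma+E_\theta)\,dr\Bigr).\label{Eg}
\end{equation}
Moreover $E\le Cs^{-\lambda}$ for some $\lambda>0$.
\end{lemma}
\begin{proof}
By \eqref{sP} and \eqref{flat}, the right side of \eqref{key} is bounded. So $\Gamma\asymp1$, and therefore $\sigma\asymp s^{\varrho-1}u^n$. At each time $u=1$ somewhere, and $\osc_x\sigma\le Cs^{\varrho/2-1}=o(s^{\varrho-1})$. Hence $\sigma\asymp s^{\varrho-1}$ and $u\asymp1$, which proves \eqref{two}.

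Since $u=(\sigma\theta^\alpha\gamma^{-m})^{1/n}$ has mean one, $\|u-1\|_\infty\le CE$. The oscillation in $x$ of the right side of \eqref{key} is at most $C(E_\sigma+E_\theta)$. Integrating \eqref{key} in $\tau$ and recalling that $\int\Gamma=1$, we obtain \eqref{Eg}. Finally, $E_\sigma\le Cs^{-\varrho/2}$ by \eqref{flat}, and $E_\theta\le C/s$ by \eqref{h1} and \eqref{flat}. With \eqref{Eg} this gives the last assertion.
\end{proof}

\begin{lemma}\label{convE}
For {\rm(E)} the estimate \eqref{r3} holds with some $\lambda\in(0,1)$.
\end{lemma}
\begin{proof}
By \eqref{flat} and Lemma \ref{size}, $u^n=\sigma e^{\alpha\theta}\le C$. By \eqref{h1}, $\|\theta-\bar\theta\|_\infty\le C/s$. The function $z=v-x$ vanishes at $x=0,1$, and
\[
\frac12\frac d{dt}\|z\|^2=-\int\sigma(u-1)\le-e^{-\alpha\bar\theta}\int(u^n-1)(u-1)+Cs^{-2}\le-\frac cs\|z\|^2+Cs^{-2}.
\]
So $\|z\|$ decays like a power of $s$. By \eqref{flat} and \eqref{L1b}, $\|(u^n)_x\|\le Cs\|\sigma_x\|+C\|\theta_x\|\le C$. As $n\le1$, $z$ is bounded in $H^2(0,1)$. Interpolation gives
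\[
\|u-1\|_\infty\le C\|z\|^{1/4}\|z\|_{H^2}^{3/4}\le Cs^{-\lambda}
\]
with some $\lambda\in(0,1)$. Then $(e^{\alpha\bar\theta})'=\alpha e^{\alpha\bar\theta}Q=\alpha+O(s^{-\lambda})$, and so $\bar\theta=\theta_*+O(s^{-\lambda})$.
\end{proof}

\section{Rate of convergence}

For (P), the stress and the temperature flatten faster than the strain. This allows us to improve the exponent step by step.

\begin{lemma}\label{boot}
Assume {\rm(P)}. If $E\le Cs^{-\lambda}$ for some $\lambda>0$, then
\[
E_\theta\le Cs^{-\lambda-1},\qquad E_\sigma\le Cs^{-\lambda-\varrho/2}.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{convP}, $\|f-Q\|_1\le Cs^{\varrho-1}E$. So the first bound follows from \eqref{h1}.

For the second, let $y=\theta_t-Q$, which has mean zero. By \eqref{b2},
\begin{gather*}
\sigma_t=\frac{n\sigma}uu_t+\Bigl(m\sigma\psi-\frac{\alpha\sigma Q}\theta\Bigr)-\frac{\alpha\sigma}\theta y,\\
f_t=(n+1)\sigma u_t+\Bigl(mf\psi-\frac{\alpha fQ}\theta\Bigr)-\frac{\alpha f}\theta y.
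\end{gather*}
The two large parentheses have oscillation in $x$ at most $Cs^{\varrho-2}E$, and $\sigma/\theta+f/\theta\le C/s$. Since $\frac12\frac d{dt}\|\sigma_x\|^2=-\int u_t\sigma_t$ and $\int u_t=0$, we find
\begin{gather}
\frac d{dt}\|\sigma_x\|^2+cs^{\varrho-1}\|u_t\|^2\le Cs^{\varrho-3}E^2+Cs^{-1-\varrho}\|y\|^2,\label{q1}\\
\|f_t-Q'\|\le C\bigl(s^{\varrho-1}\|u_t\|+s^{\varrho-2}E+s^{-1}\|y\|\bigr).\label{q2}
\end{gather}
Fix $p>2+2\lambda$. Duhamel's formula gives
\[
\|y(t)\|\le Ce^{-2\omega t}+\int_0^te^{-2\omega(t-r)}\|f_t-Q'\|\,dr.
\]
We apply Young's convolution inequality with the weight $s^{p-1-\varrho}$. The last term in \eqref{q2} is absorbed for large times, and we obtain
\begin{equation}
\int_0^ts^{p-1-\varrho}\|y\|^2dr\le C+C\int_0^t\bigl(s^{p+\varrho-3}\|u_t\|^2+s^{p+\varrho-5}E^2\bigr)dr.\label{q3}
\end{equation}
Now multiply \eqref{q1} by $s^p$, integrate, and insert \eqref{q3}. By Poincar\'e's inequality, $\|\sigma_x\|\le\|\sigma_{xx}\|=\|u_t\|$. Since $\varrho>0$, both $ps^{p-1}\|\sigma_x\|^2$ and $Cs^{p+\varrho-3}\|u_t\|^2$ are absorbed by $cs^{p+\varrho-1}\|u_t\|^2$ for large times. Hence
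\[
s^p\|\sigma_x\|^2\le C+C\int_0^ts^{p+\varrho-3}E^2dr\le Cs^{p+\varrho-2-2\lambda},
\]
which is the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thP}]
Global existence and \eqref{two} are Lemmas \ref{glob} and \ref{convP}. Let $\delta_0=\min\{1,\varrho/2\}$. By Lemma \ref{boot} and \eqref{Eg}, the bound $E\le Cs^{-\lambda}$ implies the same bound with $\lambda$ replaced by $\min\{k/n,\lambda+\delta_0/2\}$. After finitely many steps $E\le Cs^{-k/n}$, which gives \eqref{r1}.

The functions $\theta/\bar\theta$, $\Gamma$ and $u$ all have mean one. So Taylor's formula gives
\[
\bigl(\bar\theta^{1+\alpha}\bigr)'=(1+\alpha)s^m\int(\theta/\bar\theta)^{-\alpha}\Gamma^mu^{1+n}=(1+\alpha)s^m\bigl(1+O(s^{-2k/n})\bigr).
\]
Hence $\bar\theta^{1+\alpha}=\theta_*^{1+\alpha}+O(1+s^{1+m-k/n})$. Together with \eqref{r1} and \eqref{law}, this proves \eqref{r2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thE}]
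By Lemmas \ref{glob} and \ref{convE}, only \eqref{r4} remains. Let $z=v-x$, $\tilde\theta=\theta-\bar\theta$ and $\bar\mu=e^{-\alpha\bar\theta}$. By \eqref{r3}, $\bar\mu=(\alpha s)^{-1}(1+O(s^{-\lambda}))$, and
\[
\sigma-\bar\mu=\frac n{\alpha s}\bigl(1+O(s^{-\lambda})\bigr)z_x+O(s^{-1}|\tilde\theta|),\qquad
|f-\bar\mu|\le\frac Cs\bigl(|z_x|+|\tilde\theta|\bigr).
\]
Multiply \eqref{e1} by $z$ and \eqref{e2} by $\tilde\theta$, and integrate. By the inequalities of Young and Poincar\'e, for large $t$,
\begin{align*}
\frac d{dt}\bigl(\|z\|^2+\|\tilde\theta\|^2\bigr)
&\le-\frac{2n}{\alpha s}(1-Cs^{-\lambda})\|z_x\|^2-\kappa\pi^2\|\tilde\theta\|^2\\
&\le-\frac{2n\pi^2}{\alpha s}(1-Cs^{-\lambda})\bigl(\|z\|^2+\|\tilde\theta\|^2\bigr).
\end{align*}
Since $s^{-1-\lambda}$ is integrable, \eqref{r4} follows.
\end{proof}

\section{Proof of Theorem \ref{thB}}

\begin{proof}[Proof of {\rm(i)}]
Suppose that the assertion fails. Then there is a sequence of solutions with $\Lambda\to\infty$ and $\hat\kappa\triangleq\kappa\Lambda^{1+\alpha}\to0$ for which $u\le M$ at all times. Replace $\theta$, $\sigma$ and $t$ by $\theta/\Lambda$, $\Lambda^\alpha\sigma$ and $t/\Lambda^{1+\alpha}$, keeping the same names. With $b=\alpha/n>1$ and $q=1+1/n$, the equations become
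\[
u_t=\Lambda\sigma_{xx},\qquad\theta_t=\hat\kappa\theta_{xx}+\sigma^q\theta^b,\qquad u=\sigma^{1/n}\theta^b,\qquad\theta(\cdot,0)=\vartheta.
\]
In this proof the constants are uniform along the sequence. We have $\theta\ge\min\vartheta$, so $\sigma\le C$, $\sigma u\le C$ and $\theta\le C(1+t)$. The proof of \eqref{L1} gives $(n+1)\Lambda\int_0^\infty\|\sigma_x\|^2dt\le C$. Hence
\begin{equation}
\int_0^\infty\|\sigma-Q\|_\infty^2dt\to0.\label{f1}
\end{equation}
By Jensen's inequality we also have
\begin{equation}
Q\ge\|\theta\|_\infty^{-\alpha}.\label{f2}
\end{equation}

The functions $Y=(b-1)\int_0^tQ^qdr$ are uniformly Lipschitz. Along a subsequence they converge locally uniformly to a nondecreasing function $Y_\infty$. Put
\[
\Theta[Y]=(\vartheta^{1-b}-Y)^{-\frac1{b-1}},\qquad Y_*=(\max\vartheta)^{1-b},\qquad T_\infty=\sup\{t:Y_\infty(t)<Y_*\}.
\]
For $T<T_\infty$, the functions $\Theta=\Theta[Y]$ are eventually bounded in $C^2[0,1]$, uniformly on $[0,T]$. They satisfy the Neumann condition and $\Theta_t=Q^q\Theta^b$. Thus
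\[
(\partial_t-\hat\kappa\partial_x^2)(\theta-\Theta)=Q^q(\theta^b-\Theta^b)+(\sigma^q-Q^q)\theta^b+\hat\kappa\Theta_{xx}.
\]
By Duhamel's formula, \eqref{f1} and Gronwall's inequality, $\theta\to\Theta[Y_\infty]$ uniformly on $[0,1]\times[0,T]$.

We claim that $Y_\infty(t)\to Y_*$ as $t\to T_\infty$. Otherwise $T_\infty=\infty$ and $\Theta[Y_\infty]$ is bounded. Then \eqref{f2} forces $Y_\infty\ge ct$, which is absurd.

Along a further subsequence, \eqref{f1} and \eqref{f2} give $\sigma/Q\to1$ uniformly in $x$, for almost every $t<T_\infty$. At such a time, $u\le M$ and $\int u=1$ imply
\[
\frac1M\le\int\Bigl(\frac{\Theta[Y_\infty]}{\max_x\Theta[Y_\infty]}\Bigr)^b
=\int\Bigl(\frac{Y_*-Y_\infty}{\vartheta^{1-b}-Y_\infty}\Bigr)^{\frac b{b-1}}.
\]
Since $\vartheta^{1-b}>Y_*$ almost everywhere, the right side tends to zero as $t\to T_\infty$, by dominated convergence. This is a contradiction.
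\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $P(r)=\int_1^r\xi^{m/n}d\xi$ and $W=(\sigma\theta^\alpha)^{1/n}$, so that $P(\gamma)_t=W$. Since $m/n\le-1$ and $\gamma/s\to1$, the oscillation in $x$ of $P(\gamma)$ tends to zero. Therefore
\begin{equation}
P(\gamma_0(x))-P(\gamma_0(0))=-\lim_{t\to\infty}\int_0^t\!\!\int_0^xW_x\,d\xi\,dr.\label{f3}
\end{equation}
By \eqref{two}, $W\asymp s^{m/n}\le C/s$, and so
\[
\|W_x\|\le Cs^{-\varrho}\bigl(\|\sigma_x\|+s^{-1}\|\theta_x\|\bigr).
\]
By \eqref{L1b} and Cauchy's inequality, $\int_T^{2T}\|W_x\|\,dt\le CT^{-\varrho/2}$ for $T\ge1$. As $\varrho>0$, it follows that $\int_0^\infty\|W_x\|\,dt<\infty$. Then \eqref{f3} shows that $P(\gamma_0)$, and hence $\gamma_0$, belongs to $H^1(0,1)$.
\end{proof}

\end{document}
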